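# Volume of Metric Balls in Real and Complex Flag Manifolds: A Universal Formula with Sharp Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** The volume of a chordal ball is the basic input to packing and quantization bounds for subspace codes. Pitaval, Wei, Tirkkonen and Corander approximated it by a Gaussian formula in complex Grassmann manifolds whose subspaces have about half the ambient dimension $n$. In this paper, a volume formula is given for every real or complex flag manifold and every center. It is a single integral of an elementary product. Its largest error over all radii is determined up to absolute constants, with no assumption on the spectra, and always lies between the orders $n^{-2}$ and $n^{-1}$. The Gaussian formula is then extended to flag manifolds, with corrections of every order and a necessary and sufficient condition for its validity. Finally, the exact order of its error is found in every real and complex Grassmann manifold.

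## I. Introduction

A flag manifold is the set of Hermitian matrices with prescribed eigenvalues. With two distinct eigenvalues it is a Grassmann manifold. In general it parametrizes decompositions of a space into orthogonal subspaces, which are used as codewords in multi-antenna precoding [2]. Covering, packing and quantization bounds for such codes depend on the normalized volume of a metric ball.

For Grassmann manifolds, exponential growth rates of this volume were found in [3], and balls of radius at most one were treated in [4]. Pitaval, Wei, Tirkkonen and Corander [1] expressed the volume in the complex case as an integral of a determinant. From a theorem of Johansson [5] they deduced a Gaussian formula, valid when the subspace dimensions $p,q$ grow with $q-p$ and $n-p-q$ fixed. They gave no error bound and left the real case open. A related approximation by spherical caps appears in [6]. Gaussian limits for other dimensions and for the real field follow from [7], [8], and exact recurrences are given in [10]. In the regime of [1], the general theorem of Berezin and Bufetov [9] bounds the error by $O(n^{-1/3})$.

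For flag manifolds, the volume is a distribution function of $\operatorname{Tr}(AUBU^\dagger)$ with $U$ Haar distributed. The closest earlier work is by Meckes and Meckes [11], who bounded the distance of this variable from a Gaussian. Guo [12] recently studied its fourth moment in the real case and proved central limit theorems without a rate. The variable need not be close to Gaussian, however.

Our aim is a formula that holds for all spectra, together with the exact order of its error. We show that $U$ can always be replaced by a rescaled matrix of independent Gaussians, once the spectra are suitably centered. The error has exact order $(\alpha_4+\beta_4)/n$, where $\alpha_4,\beta_4$ are the fourth power sums of the two normalized spectra (Theorem 1). This does not follow from entrywise approximation, since a $p\times q$ block of a Haar orthogonal matrix is Gaussian in total variation only for $pq=o(n)$ [13]. We also determine when the Gaussian formula is asymptotically exact and correct it to every order (Theorem 2 and Corollary 1). In the regime of [1], its error has exact order $n^{-3}$, or $n^{-4}$ if $q=n/2$ (Corollary 2).

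The proofs use no determinants and treat both fields together. We derive a differential equation for the characteristic function, in the manner of Tikhomirov [14]. Its error term is controlled by averaging over rotations of pairs of columns. For the higher corrections we combine the iteration of Nourdin and Peccati [15] with the action of the Laplacian on products of traces, as in [16].

Section II collects definitions and standard inequalities. Section III gives exact identities, from which Section IV derives the volume formulas. Section V applies them to Grassmann manifolds, and Section VI concludes.

## II. Preliminaries

### A. Flag Manifolds and Chordal Distance

Let $n\ge2$. Put $\theta=2$ over $\mathbb R$ and $\theta=1$ over $\mathbb C$, and let
$$N=\sqrt{(n-1)(n+\theta)},\qquad \nu=n/N=1+O(1/n).$$
The matrix $U$ is Haar distributed on $O(n)$ or $U(n)$. The $g_{ij}$ are independent standard Gaussians over the same field, with $\mathbb E|g_{ij}|^2=1$.

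We write $\|\cdot\|$ for the Frobenius norm, $\|\cdot\|_p$ for the $L^p$ norm, and $P^\circ$ for the traceless part of $P$. Vectors $a,b$ are identified with diagonal matrices $A,B$. Further, $a\otimes b=(a_ib_j)$, $\Sigma w=\sum_{i,j}w_{ij}$, and $h\circ w$ is the entrywise product. Positive constants $C,c$ are absolute unless subscripted, and $\asymp$ means equality up to such constants.

Fix Hermitian matrices $P,Q$, neither a multiple of the identity. The flag manifold of $Q$ is its orbit $\{UQU^\dagger\}$, and the chordal distance from the center $P$ is
$$d=\|P-UQU^\dagger\|.$$
We may take $P,Q$ diagonal with nonincreasing entries. With $\bar A=P^\circ/\|P^\circ\|$ and $\bar B=Q^\circ/\|Q^\circ\|$, define
$$\alpha_k=\operatorname{Tr}\bar A^k,\quad \beta_k=\operatorname{Tr}\bar B^k,\quad \delta=\frac{\alpha_4+\beta_4}{n},\quad \rho=\|\bar A\|_{\rm op}\|\bar B\|_{\rm op}. \tag{1}$$
Then $\alpha_4,\beta_4,\rho\in[1/n,1]$, $\rho^4\le\alpha_4\beta_4\le\rho^2$ and $|\alpha_3\beta_3|\le\rho$.

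### B. Metric Ball and Normalized Volume

The normalized volume of the ball of radius $r$ is $\mu(\mathcal B(r))=\Pr\{d\le r\}$. Conjugation acts irreducibly on the traceless Hermitian matrices, a real space of dimension $N^2/\theta$. Thus $UQ^\circ U^\dagger$ is isotropic in that space, and $d^2$ has mean and variance
$$\Lambda=\|P\|^2+\|Q\|^2-\tfrac2n\operatorname{Tr}P\operatorname{Tr}Q,\qquad \sigma^2=4\theta N^{-2}\|P^\circ\|^2\|Q^\circ\|^2. \tag{2}$$
We denote by $\kappa_k$ the cumulants of
$$W=(d^2-\Lambda)/\sigma=-N\theta^{-1/2}\operatorname{Tr}(\bar AU\bar BU^\dagger).$$
If $a,b$ are the spectra of $P,Q$, each shifted by an arbitrary constant, then
$$\mu(\mathcal B(r))=\Pr\Big\{\sum_{i,j}a_ib_j|U_{ij}|^2\ge y_r\Big\},\qquad y_r=\frac{\Lambda-r^2}{2}+\frac1n\sum_{i,j}a_ib_j. \tag{3}$$
The variable $d^2$ is nonnegative and has no atoms. Hence the largest error over $r\ge0$ made by replacing its law with another equals the Kolmogorov distance $d_K$ between the two laws.

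### C. Standard Inequalities

*Weingarten formula* [17]. The expectation of a product of $2k$ entries of $U$ and $\bar U$ is a sum over two pairings of the $2k$ factors. Each term requires the row indices to agree along the first pairing and the column indices along the second. Its coefficient is independent of the indices and has modulus at most $C_kn^{-k}$.

*Concentration* [18, Ch. 5]. Let $f(U)$ be invariant under sign changes of columns. Then $\operatorname{Var}f\le Cn^{-1}\mathbb E|\nabla f|^2$ (the Poincaré inequality). If $f$ is also 1-Lipschitz, then $\Pr\{|f-\mathbb Ef|>s\}\le2e^{-cns^2}$. The invariance reduces the case of $O(n)$ to that of $SO(n)$.

*Esseen's inequalities* [19]. Let $F_1,F_2$ be the distribution functions of a probability measure and of a real signed measure of total mass one, with Fourier transforms $\phi_1,\phi_2$. For $t_0>0$,
$$\sup|F_1-F_2|\le C\int_0^{t_0}|\phi_1-\phi_2|\frac{dt}{t}+\frac{C\sup|F_2'|}{t_0}. \tag{4}$$
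For a real random variable $X$ and an integrable weight $F\ge0$,
$$\mathbb E[F\,1_{|X-x|\le\epsilon}]\le C\epsilon\int_{|t|\le1/\epsilon}|\mathbb E[Fe^{itX}]|\,dt. \tag{5}$$

## III. Exact Formulations

### A. Integration by Parts

Let $H$ run over an orthonormal basis of the skew-Hermitian matrices, and let $D_H$ be the derivative along $e^{sH}U$. The standard basis gives
$$\theta\sum_HHYH=(\theta-1)Y^T-(\operatorname{Tr}Y)I,\qquad \theta\sum_H\operatorname{Tr}(HY)H=(\theta-1)Y^T-Y. \tag{6}$$
Put $L=\frac{\theta}{2n}\sum_HD_H^2$ and $\Gamma(f,f')=\frac{\theta}{2n}\sum_HD_Hf\,D_Hf'$. By invariance of the Haar measure,
$$\mathbb E[(-Lf)f']=\mathbb E\,\Gamma(f,f'). \tag{7}$$

For real matrices $h,w$, define
$$S_w=n\sum_{i,j}w_{ij}|U_{ij}|^2,\qquad G_w=\nu\sum_{i,j}w_{ij}|g_{ij}|^2,$$
$$T(h,w)=\operatorname{Re}\operatorname{Tr}[(h\circ U)U^\dagger(w\circ U)U^\dagger].$$
For $M=UBU^\dagger$, (6) gives $LM=-M^\circ$. Also, $\nabla S_w$ is the image of $2n\,w\circ U$ under the tangent projection $Z\mapsto\frac12(Z-UZ^\dagger U)$. Consequently
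$$-LS_h=S_h-\Sigma h,\qquad \Gamma(S_h,S_w)=\theta\big(S_{h\circ w}-nT(h,w)\big), \tag{8}$$
and $\Gamma(S_w,S_w)\le2\theta S_{w\circ w}$. We extend $S_h$ and $T(h,w)$ to complex $h$ by linearity.

### B. A Differential Equation

Consider the moment generating functions
$$m_w(z)=\mathbb Ee^{zS_w},\qquad \pi_w(z)=\mathbb Ee^{zG_w}=\prod_{i,j}(1-\theta\nu zw_{ij})^{-1/\theta},$$
and put $R_w=m_w'-(\pi_w'/\pi_w)m_w$. Choose
$$h_{ij}=\frac{w_{ij}}{1-\theta zw_{ij}},\qquad\text{so that}\quad h-\theta z\,h\circ w=w.$$
Applying (7) and (8) to $f=S_h$ and $f'=e^{zS_w}$ gives
$$R_w(z)=\big(\ell(1)-\ell(\nu)\big)m_w(z)-\theta z\,\mathbb E[nT(h,w)e^{zS_w}],\qquad \ell(x)=\sum_{i,j}\frac{xw_{ij}}{1-\theta xzw_{ij}}. \tag{9}$$
Integrating $(m_w/\pi_w)'=R_w/\pi_w$ gives
$$m_w(z)-\pi_w(z)=\int_0^z\frac{\pi_w(z)}{\pi_w(\zeta)}R_w(\zeta)\,d\zeta. \tag{10}$$
These identities hold for imaginary $z$, and for $|z|\le1/8$ when $\|w\|\le1$.

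The modulus $|\pi_w(it)|$ is nonincreasing for $t\ge0$, and
$$|\pi_w(it)|\le\prod_j\Big(1+t^2\sum_iw_{ij}^2\Big)^{-1/4},\qquad \int_s^\infty\Big|\frac{\pi_w(it)}{\pi_w(is)}\Big|\frac{dt}t\le C\Big(1+\frac1{s\|w\|}\Big). \tag{11}$$
For the second bound, note that $\frac d{du}\sum\log(1+uw_{ij}^2)\ge\|w\|^2/(1+u\|w\|^2)$. The ratio is therefore at most $C(1+s\|w\|)^{1/2}(1+t\|w\|)^{-1/2}$.

### C. Exact Cumulants

Put $\alpha_*=\alpha_4-1/n$ and $\beta_*=\beta_4-1/n$, both in $[0,1]$. For $n\ge4$, Appendix A gives
$$\kappa_3=-\frac{2\sqrt\theta\,nN}{(n-2)(n+2\theta)}\alpha_3\beta_3,\qquad \kappa_4=k_2\alpha_*\beta_*-k_1(\alpha_*+\beta_*)+k_0, \tag{12}$$
with the following coefficients.

| Field | $k_2$ | $k_1$ | $k_0$ |
|---|---|---|---|
| $\mathbb C$ | $6+O(n^{-2})$ | $\frac{6(n^2-1)}{n(n^2-9)}$ | $\frac{24}{n^2(n^2-9)}$ |
| $\mathbb R$ | $12-\frac{48}n+O(n^{-2})$ | $\frac{12(n-1)(n+2)}{(n+6)(n+1)(n-3)}$ | $\frac{-12(n-8)}{n(n+6)(n+1)(n-3)}$ |

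Since $\delta=(\alpha_*+\beta_*)/n+2/n^2$, it follows that for large $n$
$$6\theta\alpha_4\beta_4-\kappa_4\ge2\delta. \tag{13}$$

## IV. Asymptotic Analysis

### A. A Universal Volume Formula

We first fix the shifts in (3). For $n>60$, let $\mathcal J=\{31,\dots,n-30\}$. Call an ordered spectrum $\lambda$ *spiked* if
$$\min_y\sum_{i\in\mathcal J}(\lambda_i-y)^2<\frac14\min_y\sum_{i=1}^n(\lambda_i-y)^2 .$$
For $n\le60$, no spectrum is called spiked.

If the spectra of $P$ and $Q$ are both spiked, obtain $a$ and $b$ by subtracting from each spectrum its mean over $\mathcal J$. Otherwise subtract the ordinary means. The first rule is there because the density of $d^2$ can be singular, as it is for two real lines, and the singularity must be placed correctly.

Replacing $U_{ij}$ by $g_{ij}/\sqrt N$ in (3) and applying Fourier inversion defines
$$V(r)=\frac12+\frac1\pi\int_0^\infty\operatorname{Im}\Big[e^{-itNy_r}\prod_{j,k}(1-i\theta t\,a_jb_k)^{-1/\theta}\Big]\frac{dt}t. \tag{14}$$

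**Theorem 1.** *Over $\mathbb R$ and $\mathbb C$, for every $n\ge2$ and all nonscalar Hermitian $P,Q$,*
$$c\,\frac{\alpha_4+\beta_4}{n}\ \le\ \sup_{r\ge0}\big|\mu(\mathcal B(r))-V(r)\big|\ \le\ C\,\frac{\alpha_4+\beta_4}{n}. \tag{15}$$

### B. Moment and Decay Estimates

Define a Euclidean norm by $\langle a\rangle^2=\sum a_i^2+(\sum a_i)^2$. Let $\langle h\rangle$ be the associated Hilbert tensor norm on matrices. Thus $\langle a\otimes b\rangle=\langle a\rangle\langle b\rangle$ and $\langle h\rangle\le2\sum|h_{ij}|$.

For a fixed degree $D$, let
$$\omega_w(z)=\sup_F|\mathbb E[Fe^{zS_w}]|,$$
where $F$ ranges over polynomials of degree at most $D$ in the entries of $U,\bar U$ with $\|F\|_2\le1$.

**Lemma 1.**

(a) *For real diagonal $A_s,B_s$,*
$$\|\operatorname{Tr}(A_1UB_1U^\dagger\cdots A_kUB_kU^\dagger)\|_p\le C_{k,p}\,n^{-k}\prod_s\langle A_s\rangle\langle B_s\rangle.$$

(b) $\|T(h,a\otimes b)\|_2\le Cn^{-2}\langle h\rangle\langle a\rangle\langle b\rangle$.

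(c) *There is an absolute $z_0\in(0,1/8]$ such that $\omega_w(z)\le\|e^{zS_w}\|_2\le C$ whenever $|z|\le z_0$, $\|w\|\le1$ and $|\Sigma w|\le60$.*

*Proof.* (a) Expand an even moment by the Weingarten formula. For each pairing, summing over the row indices gives a product of traces of products of the $A_s$. Every such trace satisfies $|\operatorname{Tr}\prod A_s|\le\prod\langle A_s\rangle$. The same holds for the columns.

(b) We may take $h$ real and drop the real part in $T$. The same expansion writes the second absolute moment as a bounded number of terms $O(n^{-4})(\mathcal A\otimes\mathcal A')(h,h)$. Here $\mathcal A(x,x')$ is a product of traces formed from $x,x',a,a$, so it is a bilinear form of norm at most $\langle a\rangle^2$ with respect to $\langle\cdot\rangle$. Likewise $\mathcal A'$ has norm at most $\langle b\rangle^2$. Norms multiply under Hilbert tensor products.

(c) Put $X=S_w-\Sigma w$. By (7), $\mathbb EX^{2p}=(2p-1)\mathbb E[X^{2p-2}\Gamma(X,X)]$. Hölder's inequality and the bound $\|n|U_{11}|^2\|_p\le2p$ give
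$$\|X\|_{2p}^2\le4\theta p\|S_{w\circ w}\|_p\le Cp^2.$$
Summing the exponential series proves the claim. ∎

For a nonincreasing vector $b$, put $l'=n+1-l$, $e_l=b_l-b_{l'}$, and
$$\eta_k(b)^2=\min_y\sum_{k<j\le n-k}(b_j-y)^2.$$

**Lemma 2.** *Let $\|A\|=1$ and $\|A^\circ\|\ge1/2$. Suppose that columns $l$ and $l'$ of $w$ are $b_la$ and $b_{l'}a$ for all $l$ in a set $\mathcal L\subset[1,n/8]$. Then, for real $t$,*
$$\omega_w(it)\le C_D\Big(\prod_{l\in\mathcal L}(1+ct^2e_l^2)^{-1/12}+e^{-cn}\Big). \tag{16}$$
*Moreover, for $n\ge C_k$,*
$$\prod_{l\le n/8}(1+ct^2e_l^2)^{-1/12}\le C_k\big(1+\eta_k(b)|t|\big)^{-k/6}. \tag{17}$$

The proof is in Appendix B.

### C. Proof of Theorem 1

Rescale so that $\|a\|=\|b\|=1$, and put $w=a\otimes b$. We must show that $d_K(S_w,G_w)\asymp\delta$. For bounded $n$ this is immediate: $|S_w|\le n$, whereas $\Pr\{|G_w|>n\}$ is bounded below by compactness. So let $n$ be large, and take $D=20$. In Steps 1 and 2, $z$ is imaginary or $|z|\le z_0$.

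*Step 1: a first-order bound.* Let $v$, with $\|v\|\le1$, be a sum of at most two rank-one matrices, each with $\langle\cdot\rangle$-norm at most $C\eta$. For the quantities in (9) associated with $v$,
$$\langle h\rangle\le\langle v\rangle+C|z|\|v\|^2,\qquad |\ell(1)-\ell(\nu)|\le\frac Cn\big(|\Sigma v|+|z|\|v\|^2\big).$$
Both follow by separating the term linear in $v$. Lemma 1(b) then gives
$$|R_v(z)|\le\frac Cn\Big(|\Sigma v|+\eta^2|z|(1+\eta|z|)\Big)\omega_v(z). \tag{18}$$

*Step 2: a second-order bound.* We claim that for any traceless unit vectors $a,b$,
$$|R_w(z)|\le C\delta|z|(1+|z|)^2\omega_w(z). \tag{19}$$
Write $S=S_w$, $\omega=\omega_w(z)$, $M=UBU^\dagger$, and
$$T_1=\operatorname{Tr}(AMAM),\qquad T_2=\operatorname{Re}\operatorname{Tr}(A^2M^2AM),\qquad T_3=\operatorname{Tr}(AMAMAM).$$
By (2), (7) and (8), $\theta\nu^2=\operatorname{Var}S=\theta(1-n\mathbb ET_1)$. By Cauchy–Schwarz, $\sum|w_{ij}|^3\le\sqrt{\alpha_4\beta_4}\le n\delta$. Therefore
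$$\ell(1)-\ell(\nu)=\theta z\,n\mathbb ET_1+O(\delta|z|^2).$$
Now expand $h_{ij}=w_{ij}+\theta zw_{ij}^2+O(|z|^2|w_{ij}|^3)$ in (9), and apply Lemma 1(b) to the remainder. This gives
$$R_w(z)=-\theta z\,\mathbb E\big[\big(nT_1-n\mathbb ET_1+\theta z\,nT_2\big)e^{zS}\big]+O\big(\delta|z|^2(1+|z|)\omega\big). \tag{20}$$

To estimate the $T_2$ term, put $A'=A^2-I/n$ and $M'=M^2-I/n$. These are traceless, with norms at most $\sqrt{\alpha_4}$ and $\sqrt{\beta_4}$, and
$$nT_2=n\operatorname{Re}\operatorname{Tr}(A'M'AM)-\tfrac1n\operatorname{Tr}(AM)+\tfrac1nS_{a^3\otimes b}+\tfrac1nS_{a\otimes b^3}.$$
The first two terms have $L^2$ norm $O(\delta)$ by Lemma 1(a). For the third, (7), (8) and Lemma 1 give
$$|\mathbb E[S_{a^3\otimes b}e^{zS}]|=\theta|z|\,\big|\mathbb E\big[\big(S_{a^4\otimes b^2}-nT(a^3\otimes b,w)\big)e^{zS}\big]\big|\le C|z|\alpha_4\omega .$$
The fourth term is symmetric. Hence
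$$|\mathbb E[nT_2e^{zS}]|\le C\delta(1+|z|)\omega. \tag{21}$$

For the $T_1$ term, differentiation with $D_HM=[H,M]$ and (6) gives
$$2(n+\theta-1)T_1=-nLT_1-2(\operatorname{Tr}AM)^2+2(\theta-1)\big(\operatorname{Tr}A'M'+\tfrac1n\big),$$
$$\Gamma(T_1,S)=2\theta(T_2-T_3).$$
By Lemma 1(a), each of $(\operatorname{Tr}AM)^2$, $\operatorname{Tr}A'M'$ and $nT_3$ has $L^2$ norm $O(\delta)$. Subtract the mean from the first identity, multiply by $e^{zS}$, and apply (7) and (21). We obtain
$$|\mathbb E[(nT_1-n\mathbb ET_1)e^{zS}]|\le C\delta(1+|z|)^2\omega.$$
Together with (20) and (21), this proves (19).

*Step 3: the upper bound.* Since $U^T$ is also Haar distributed, we may assume $\eta:=\eta_{30}(b)\ge\eta_{30}(a)$. By (11), (17) and $b_l^2+b_{l'}^2\ge e_l^2/2$, we have $|\pi_w(it)|\le C(1+\eta|t|)^{-5}$. So if $\eta>0$, the density of $G_w$ is at most $C/\eta$.

Suppose the spectra are not both spiked. Then $a,b$ are traceless and $\eta\ge1/2$. Use (4) with $t_0=n^2$, followed by (10), (11), (19) and Lemma 2:
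$$\begin{aligned}d_K(S_w,G_w)&\le C\int_0^{n^2}(1+s^{-1})|R_w(is)|\,ds+Cn^{-2}\\&\le C\delta\int_0^{n^2}(1+s)^3\big((1+s)^{-5}+e^{-cn}\big)ds+Cn^{-2}\le C\delta.\end{aligned}$$

Suppose both spectra are spiked. Then $|\operatorname{Tr}A|,|\operatorname{Tr}B|\le\sqrt{60}$, and sixty entries carry at least $3/4$ of each squared norm. Thus $\delta\asymp1/n$. Appendix C proves $d_K(S_w,G_w)\le C/n$ in this case.

*Step 4: the lower bound.* On $|z|\le z_0$, both $\pi_w$ and $1/\pi_w$ are bounded. Combine (10) and Lemma 1(c) with (19) for traceless $a,b$, or with (18) for $v=w$ in the spiked case. This gives
$$|m_w(z)-\pi_w(z)|\le C\delta,\qquad |z|\le z_0. \tag{22}$$

Suppose that $d_K/\delta\to0$ along a sequence, so that necessarily $n\to\infty$. For smooth $\psi$ supported in $(-z_0,z_0)$, Fubini's theorem and integration by parts give
$$\Big|\int(m_w-\pi_w)(it)\,\psi(t)\,dt\Big|\le C_\psi\,d_K .$$
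Every locally uniform limit of $(m_w-\pi_w)/\delta$ therefore vanishes on a segment, and hence identically. By (22) and Montel's theorem, the first four moments of $S_w$ and $G_w$ agree up to $o(\delta)$.

By (2), the ratio of their variances is
$$\big(1-(\operatorname{Tr}A)^2/n\big)\big(1-(\operatorname{Tr}B)^2/n\big).$$
In the spiked case this forces $\operatorname{Tr}A,\operatorname{Tr}B\to0$. In either case, then, $\operatorname{Tr}A^4\operatorname{Tr}B^4=\alpha_4\beta_4+o(\delta)$. The standardized fourth cumulant of $G_w$ is $6\theta\operatorname{Tr}A^4\operatorname{Tr}B^4$. Hence $\kappa_4=6\theta\alpha_4\beta_4+o(\delta)$, which contradicts (13). ∎

### D. Finite-Size Corrections to the Gaussian Formula

Let $\Phi$ be the standard normal distribution function, and put
$$x_r=\frac{r^2-\Lambda}{\sigma},\qquad \mathcal E=\sup_{r\ge0}|\mu(\mathcal B(r))-\Phi(x_r)|.$$
For $m\ge3$, define the Edgeworth correction
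$$\Phi_m=\sum_{j=0}^{m-2}\frac{\mathcal P(-\partial_x)^j}{j!}\Phi,\qquad \mathcal P(z)=\sum_{k=3}^m\frac{\kappa_kz^k}{k!}.$$

**Theorem 2.** *For every $m\ge3$ and all nonscalar $P,Q$, one has $|\kappa_m|\le C_m\rho^{m-2}$ and*
$$\sup_{x\in\mathbb R}|\Pr\{W\le x\}-\Phi_m(x)|\le C_m\rho^{m-1}. \tag{23}$$
*In particular, $\mu(\mathcal B(r))=\Phi_m(x_r)+O_m(\rho^{m-1})$ uniformly in $r$. With $K_m=\max_{3\le k\le m}|\kappa_k|$,*
$$c_mK_m-C_m\rho^{m-1}\le\mathcal E\le C_m(K_m+\rho^{m-1}). \tag{24}$$

*Proof.* Put $\hat A=\bar A/\|\bar A\|_{\rm op}$, $\hat M=U\bar BU^\dagger/\|\bar B\|_{\rm op}$ and $\operatorname{tr}=\operatorname{Tr}/n$. A *monomial of degree $k$* is a product of normalized traces of words in $\hat A,\hat M$, with each letter occurring $k$ times in total. Monomials have modulus at most one. Call $f$ *controlled* if it is a combination of monomials of one degree $k\le m$, with coefficients bounded in terms of $m$ only.

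For a word $Y$, the derivative $D_H\operatorname{tr}Y$ is a signed sum of terms $\operatorname{tr}(HY')$, where $Y'$ is a cyclic rotation of $Y$. In the real case, transposition reverses a word. So (6) shows that $L$ and $n^2\Gamma$ take controlled functions to controlled functions. The operator $L$ preserves degree, and $n^2\Gamma$ adds degrees.

On the span of the monomials of degree $k$, the operator $L$ is self-adjoint and has a bounded number of distinct nonzero eigenvalues $-\lambda_i$. By the Poincaré inequality, $\lambda_i\ge c$ and the kernel consists of constants. Thus $\prod_i(1+L/\lambda_i)f=\mathbb Ef$. Expanding the product shows that for controlled $f$,
$$f-\mathbb Ef=-Lf^\sharp$$
with $f^\sharp$ controlled and linear in $f$.

The trace of a word in a single letter is constant. Any other word contains $\hat A\hat M$ or $\hat M\hat A$, so its Frobenius norm is at most $\|\hat A\hat M\|$. For controlled $f$, therefore, $|\nabla f|\le C_m\|\hat A\hat M\|/n$. Since $\mathbb E\|\hat A\hat M\|^2=1/(n\rho^2)$, the Poincaré inequality gives $\operatorname{Var}f\le C_mn^{-4}\rho^{-2}$.

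Define $F_1=W$ and $F_{k+1}=\Gamma(F_k^\sharp,W)$. By induction, $F_k/(\rho^kn^2)$ is controlled of degree $k$. Hence
$$\operatorname{Var}F_k\le C_m\rho^{2k-2},\qquad |\mathbb EF_{k+1}|=|\operatorname{Cov}(F_k,W)|\le C_m\rho^{k-1}.$$
Let $\phi(t)=\mathbb Ee^{itW}$. By (7), $\mathbb E[F_ke^{itW}]=(\mathbb EF_k)\phi+it\,\mathbb E[F_{k+1}e^{itW}]$. Iterating,
$$\phi'=i\sum_{k=1}^m(it)^{k-1}(\mathbb EF_k)\,\phi+\varepsilon,\qquad \varepsilon(t)=i(it)^{m-1}\mathbb E[(F_m-\mathbb EF_m)e^{itW}]. \tag{25}$$
Since $\varepsilon(t)=O(t^m)$ at zero, comparison of Taylor coefficients gives $\mathbb EF_k=\kappa_k/(k-1)!$. This proves the cumulant bounds.

The remaining claims are trivial unless $\rho$ is small in terms of $m$. In that case $n\ge1/\rho$ is large, and by symmetry we may assume $\|\bar B\|_{\rm op}\le\sqrt\rho$. Then $\eta_{6m^2}(\bar B)\ge1/2$. Apply Lemma 2 with $D=2m$ on $0\le t\le t_0=n^{m-1}$, where the term $e^{-cn}$ can be absorbed. It gives
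$$|\phi(t)|\le C_m(1+t)^{-m^2},\qquad |\varepsilon(t)|\le C_m\rho^{m-1}(1+t)^{m-1-m^2}.$$

Let $\mathcal Kf(t)=\int_0^te^{(s^2-t^2)/2}f(s)\,ds$ and $\mathcal Hf=\mathcal K\big(f\cdot\frac d{ds}\mathcal P(is)\big)$. Equation (25) says that $\phi=e^{-t^2/2}+\mathcal H\phi+\mathcal K\varepsilon$. Iteration yields
$$\phi-e^{-t^2/2}\sum_{j=0}^{m-2}\frac{\mathcal P(it)^j}{j!}=\mathcal H^{m-1}\phi+\sum_{j=0}^{m-2}\mathcal H^j\mathcal K\varepsilon .$$
If $|f|\le(1+t)^{-u}$ on $[0,t_0]$, then $|\mathcal Kf|\le C_u\min(t,1)(1+t)^{-u}$ there. Each application of $\mathcal H$ thus gains a factor $C_m\rho$ and loses at most $m-1$ powers of $1+t$. The right side is consequently at most $C_m\rho^{m-1}\min(t,1)(1+t)^{-1}$. Now (4) gives (23).

Finally, $\Phi_m-\Phi=\mathcal P(-\partial_x)\Phi+O_m(K_m^2)$, and $K_m\le C_m\rho$. The derivatives $\Phi^{(3)},\dots,\Phi^{(m)}$ are linearly independent, so (24) follows. ∎

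**Corollary 1.** *For all nonscalar $P,Q$,*
$$\mathcal E\le C\big(|\alpha_3\beta_3|+\alpha_4\beta_4\big)\le2C\rho.$$
*If $\alpha_4,\beta_4\ge5/n$, then $\mathcal E\asymp|\alpha_3\beta_3|+\alpha_4\beta_4$. Along any sequence of pairs $P,Q$, one has $\mathcal E\to0$ if and only if $\rho\to0$.*

*Proof.* The upper bound is trivial for bounded $n$. For large $n$, (22) holds for every traceless unit pair, and gives
$$|\kappa_5|\le C(|\alpha_5\beta_5|+\delta)\le C\alpha_4\beta_4.$$
The upper bound now follows from (12) and (24) with $m=5$.

If $\mathcal E\to0$, then $n\to\infty$ because $|W|\le N$. All moments of $W$ are uniformly bounded, so $\kappa_4\to0$. By (12), $\rho^4\le\alpha_4\beta_4\to0$.

For the lower bound we may thus assume that $\rho$ is small. If $\alpha_*,\beta_*\ge4/n$, then (12) gives $\kappa_4\ge c\alpha_4\beta_4$. Apply (24) with $m=6$ and use $\rho^5\le\rho\,\alpha_4\beta_4$. ∎

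For the Kolmogorov distance, Corollary 1 contains both the bound $C\sqrt n\|\bar B\|_{\rm op}^2$ and the rank-one bound $C\sqrt{\alpha_4}$ of [11]. The first two theorems of the arXiv version of [11] state the former with an extra factor $\|\bar A\|_{\rm op}^2$. That refinement cannot hold in general. For two projectors of rank $n/3$ it would give $\mathcal E=O(n^{-3/2})$, and hence $\kappa_3=O(n^{-3/2}\log^3n)$ by Lemma 1(c). But $|\kappa_3|\asymp1/n$ by (12), in agreement with the third cumulant computed in [1].

## V. Application to Grassmann Manifolds

Let $P,Q$ be projectors of ranks $p,q$. The distance $d_c$ of [1] satisfies $d^2=2d_c^2+|p-q|$, so statements uniform in the radius apply to both distances. The finite-size formula of [1] is $\Phi(x_r)$ minus its value at $d_c=0$. That constant is exponentially small in the regime of [1].

Exchanging $P$ and $Q$ preserves the law of $W$, and replacing a projector by its complement changes the sign of $W$. It therefore suffices to consider $1\le p\le q\le n/2$.

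**Corollary 2.** *For all $1\le p\le q\le n/2$,*
$$\sup_{r\ge0}|\mu(\mathcal B(r))-V(r)|\asymp\frac1{np},$$
*and the error of the Gaussian formula is*
$$\mathcal E\asymp\frac{(n-2p)(n-2q)}{n^2\sqrt{pq}}+\frac{(n-2p)^2}{n^3p}+\begin{cases}n^{-4}&\text{over }\mathbb C,\\ n^{-3}&\text{over }\mathbb R.\end{cases} \tag{26}$$

*Proof.* Since $\bar A$ has two distinct eigenvalues, $\bar A^2=\alpha_3\bar A+I/n$. Hence
$$\alpha_*=\alpha_3^2=\frac{(n-2p)^2}{np(n-p)},\qquad |\alpha_5|\le2|\alpha_3|,$$
and likewise for $\bar B$. Thus $\delta\asymp1/(np)$ and $\rho\asymp(pq)^{-1/2}$. The first claim is Theorem 1.

Let $\mathcal E_0$ be the right side of (26). We have $\rho^4\le C\mathcal E_0$: use the first term if $q\le n/4$, the second if $p\le n/4<q$, and the third otherwise. By Corollary 1, we may therefore assume that $\rho$ is small.

Next, $|k_0-k_1(\alpha_*+\beta_*)|\asymp\alpha_*/n+|k_0|$. Over $\mathbb R$, the two terms have the same sign. Over $\mathbb C$, the integers $n-2p$ and $n-2q$ have equal parity, so $\alpha_*+\beta_*$ is either zero or at least $8/n^3$. In the latter case $k_1(\alpha_*+\beta_*)\ge2(1-n^{-2})k_0$. Since $\alpha_*\beta_*\le|\alpha_3\beta_3|\asymp|\kappa_3|$, (12) gives
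$$|\kappa_3|+|\kappa_4|\asymp\mathcal E_0.$$

Every nonzero term in the Weingarten expansion of $\mathbb EW^5$ contains $\alpha_3$ or $\alpha_5$, and also $\beta_3$ or $\beta_5$. Hence $|\kappa_5|\le C|\alpha_3\beta_3|$. Apply (24) with $m=5$ for the upper bound and with $m=6$ for the lower bound. ∎

The Gaussian formula is thus asymptotically exact if and only if $pq\to\infty$. In the regime of [1], both $n-2p$ and $n-2q$ are bounded. The error there has order $n^{-3}$ over both fields, except in the complex case with $q=n/2$, where it has order $n^{-4}$. When $q\le n/4$, the Gaussian error has order $(pq)^{-1/2}$, while (14) achieves $1/(np)$ with at most four distinct factors in its product.

## VI. Conclusion

We gave a volume formula for chordal balls in all real and complex flag manifolds and found the exact order of its error for every center. We also characterized when the Gaussian formula is valid, corrected it to every order, and determined its error in every Grassmann manifold.

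The errors are additive. Formula (14) therefore determines the Gilbert–Varshamov and Hamming bounds asymptotically when the relevant volume is large compared with $\delta$, but we do not prove relative accuracy for exponentially small volumes. The absolute constants, including the number 30 in the centering rule, have not been optimized.

## Appendix A: Exact Moments

The real and complex zonal polynomial expansions [20] give, for $n\ge k$,
$$\mathbb E[\operatorname{Tr}(\bar AU\bar BU^\dagger)]^k=\sum_{\lambda\vdash k}c_\lambda\frac{J_\lambda(\bar A)J_\lambda(\bar B)}{\prod_{(i,j)\in\lambda}\big(n-i+1+\theta(j-1)\big)}.$$
With $\alpha_1=0$ and $\alpha_2=1$, the required values are as follows.

| $\lambda$ | $J_\lambda(\bar A)$ | $c_\lambda$ over $\mathbb C$ | $c_\lambda$ over $\mathbb R$ |
|---|---|---|---|
| $3$ | $2\theta^2\alpha_3$ | $1/6$ | $1/15$ |
| $21$ | $-\theta\alpha_3$ | $4/6$ | $9/15$ |
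| $111$ | $2\alpha_3$ | $1/6$ | $5/15$ |
| $4$ | $3\theta^2(1+2\theta\alpha_4)$ | $1/24$ | $1/105$ |
| $31$ | $-\theta(1+2\theta\alpha_4)$ | $9/24$ | $20/105$ |
| $22$ | $1+\theta+\theta^2+\theta(1-\theta)\alpha_4$ | $4/24$ | $14/105$ |
| $211$ | $-\theta(1-2\alpha_4)$ | $9/24$ | $56/105$ |
| $1111$ | $3(1-2\alpha_4)$ | $1/24$ | $14/105$ |

Multiply the sum by $(-N/\sqrt\theta)^k$, and use $\kappa_3=\mathbb EW^3$ and $\kappa_4=\mathbb EW^4-3$. Substituting $\alpha_4=\alpha_*+1/n$ and $\beta_4=\beta_*+1/n$ and collecting terms gives (12).

## Appendix B: Proof of Lemma 2

We may assume $n$ large. We use twice the following elementary fact, for $\gamma=1/3$ and $\gamma=1/6$:
$$f(s)\le\min\{1-c\min(s^2,1),\,C|s|^{-2\gamma}\}\ \text{ for all }s\quad\Longrightarrow\quad f(s)\le(1+c's^2)^{-\gamma}. \tag{27}$$

*Averaging over rotations.* Let $u_j$ be the columns of $U$. For each $l\in\mathcal L$, rotate the pair $(u_l,u_{l'})$ through an independent uniform angle $\vartheta_l$. This preserves the Haar measure. For fixed $U$, it turns $S_w$ into
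$$\text{const}+\sum_{l\in\mathcal L}e_l\xi_l\cos(2\vartheta_l+\varphi_l),\qquad \xi_l\ge\zeta_l:=\tfrac n2|u_l^\dagger Au_l-u_{l'}^\dagger Au_{l'}|.$$
A polynomial $F$ of degree at most $D$ becomes a trigonometric polynomial whose frequencies have $\ell^1$ norm at most $D$. The function $e^{itS_w}$ has only even frequencies $2k$, with coefficients of modulus $\prod_l|J_{k_l}(te_l\xi_l)|$, where $J_k$ now denotes a Bessel function. By Cauchy–Schwarz,
$$|\mathbb E_\vartheta[Fe^{itS_w}]|^2\le e^D\,\mathbb E_\vartheta|F|^2\prod_lf(te_l\xi_l),\qquad f(s)=\sum_{k\in\mathbb Z}e^{-|k|}J_k(s)^2.$$
Since $\sum_kJ_k^2=1$, we have $f\le e^{-1}+(1-e^{-1})J_0^2\le1-c\min(s^2,1)$. Also $|J_k(s)|\le|s|^{-1/3}$ for all integers $k$ [21]. Using (27) and Cauchy–Schwarz in $U$, we obtain
$$\omega_w(it)^2\le e^D\,\mathbb E\prod_{l\in\mathcal L}(1+ct^2e_l^2\zeta_l^2)^{-1/3}. \tag{28}$$

*Revealing the columns.* Reveal the pairs one at a time, with $u_l$ before $u_{l'}$. Let $A_l$ be the compression of $A$ to the orthogonal complement of the columns revealed before $u_{l'}$. The event $\Omega_l=\{\|A_l^\circ\|\ge1/4\}$ is determined by those columns.

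Conditionally, $u_{l'}=g/\|g\|$ for a standard Gaussian vector $g$ in that complement. Put $y=u_l^\dagger Au_l$. If $\zeta_l\le\epsilon$, then
$$\|g\|^2>n\epsilon^{-1/3}\qquad\text{or}\qquad |g^\dagger(A_l-yI)g|\le2\epsilon^{2/3}.$$
The first event has probability at most $\epsilon^{1/3}$. On $\Omega_l$, the characteristic function of the quadratic form has modulus at most $(1+s^2/16)^{-1/4}$. By (5), the second event then has probability at most $C\epsilon^{1/3}$.

Thus, on $\Omega_l$, the conditional probability of $\zeta_l\le\epsilon$ is at most $C\epsilon^{1/3}$. It follows that the conditional mean of $(1+cs^2\zeta_l^2)^{-1/3}$ is at most $1-c\min(s^2,1)$. Integrating the distribution function shows that it is also at most $C|s|^{-1/3}$. By (27) and successive conditioning, the expectation in (28) is at most
$$\prod_{l\in\mathcal L}(1+ct^2e_l^2)^{-1/6}+\Pr\Big\{\bigcup_l\Omega_l^c\Big\}.$$

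*The exceptional event.* Let $A_*$ be the compression of $A$ to the span of the unpaired columns, of which there are at least $3n/4$. Since $\|A_l^\circ\|=\min_y\|A_l-yI\|$, we have $\|A_l^\circ\|\ge\|A_*^\circ\|$ for all $l$. By isotropy,
$$\mathbb E\|A_*^\circ\|^2\ge\big(\tfrac9{16}-o(1)\big)\|A^\circ\|^2\ge\tfrac18.$$
The function $\|A_*^\circ\|$ is 2-Lipschitz in $U$. By concentration, it is below $1/4$ with probability at most $2e^{-cn}$. This proves (16).

*Proof of (17).* The numbers $e_l$, $l\le n/2$, are nonnegative and nonincreasing. If $y$ is the median of $b$, then $e_l^2\ge(b_l-y)^2+(b_{l'}-y)^2$. Hence $\sum_{k<l\le n/2}e_l^2\ge\eta_k^2$, and monotonicity gives $\sum_{k<l\le n/8}e_l^2\ge\eta_k^2/5$.

Deleting any $k$ terms from $\sum_{l\le n/8}e_l^2$ therefore leaves at least $\eta_k^2/5$. So the $k$th elementary symmetric function of these $e_l^2$ is at least $(\eta_k^2/5)^k/k!$. Thus $\prod_{l\le n/8}(1+ct^2e_l^2)\ge1+c_k(\eta_kt)^{2k}$, which gives (17). ∎

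## Appendix C: Two Spiked Spectra

We complete Step 3 by proving $d_K(S_w,G_w)\le C/n$. Let $\mathcal I$ be the set of sixty indices outside $\mathcal J$. A subscript $\mathcal I$ or $\mathcal J$ denotes restriction, extended by zero when needed. The vectors $a_{\mathcal J},b_{\mathcal J}$ are traceless, and $\|a_{\mathcal J}\|\le\|b_{\mathcal J}\|=\eta\le1/2$. Split
$$w=w'+w'',\qquad w'=a_{\mathcal I}\otimes b_{\mathcal I},\qquad w''=a\otimes b_{\mathcal J}+a_{\mathcal J}\otimes b_{\mathcal I}.$$
Then $\Sigma w''=0$, $\|w''\|\ge\eta$, and (18) applies to $v=w''$. Write $U=\begin{pmatrix}K&Y\\ Z&X\end{pmatrix}$, where $K$ is the $\mathcal I\times\mathcal I$ block.

We replace the corner $K$ by a Gaussian matrix, show that it can be decoupled from the rest, and then replace the rest.

*1) The corner.* The density of $K$ is proportional to $\det(I-K^\dagger K)^{(n-119)/\theta-1}$ on the contractions [22]. By Taylor's formula, the unnormalized density of $\sqrt NK$ at $g$ differs from $e^{-\|g\|^2/\theta}$ by at most $Cn^{-1}(1+\|g\|^4)e^{-\|g\|^2/4}$. As in [23], this gives total variation distance $O(1/n)$, so
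$$d_K(S_{w'},G_{w'})\le C/n. \tag{29}$$
If $\eta=0$ we are done. Assume $\eta>0$.

*2) Decoupling.* We use a form of the cosine–sine decomposition. Almost surely $\|K\|_{\rm op}<1$, and the equations
$$Y=(I-KK^\dagger)^{1/2}Y_0,\qquad Z=Z_0(I-K^\dagger K)^{1/2},\qquad X=X_0-Z_0K^\dagger Y_0 \tag{30}$$
define $U_0=\begin{pmatrix}0&Y_0\\ Z_0&X_0\end{pmatrix}$. Block multiplication shows that $U$ is unitary if and only if $U_0$ is. Unitary changes of the $\mathcal J$ rows and $\mathcal J$ columns fix $K$ and act transitively on the possible $U_0$. Hence $K$ and $U_0$ are independent.

Let $\tilde K$ be a copy of $K$ independent of $U$, and build $\tilde U$ from $(\tilde K,U_0)$ by (30). Then $\tilde U$ is Haar distributed and independent of $K$. Put $\tilde S=S_{w'}(U)+S_{w''}(\tilde U)$. We claim that
$$d_K(S_w,\tilde S)\le C/n. \tag{31}$$

Define
$$\Xi(U)^2=\eta^{-2}\Big(n^2\|YB_{\mathcal J}Y^\dagger\|^2+n^2\|Z^\dagger A_{\mathcal J}Z\|^2+n^3\|YB_{\mathcal J}X^\dagger A_{\mathcal J}Z\|^2\Big).$$
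Substitute (30) into
$$S_{w''}=n\operatorname{Tr}(A_{\mathcal I}YB_{\mathcal J}Y^\dagger)+n\operatorname{Tr}(A_{\mathcal J}ZB_{\mathcal I}Z^\dagger)+n\operatorname{Tr}(A_{\mathcal J}XB_{\mathcal J}X^\dagger).$$
The square roots in (30) differ from $I$ by at most $\|K\|^2$. The terms linear in $K$ are bounded by $C\eta\,\Xi(U_0)\|K\|/\sqrt n$, and all other terms involving $K$ by $C\eta\,\Xi(U_0)\|K\|^2$. Thus
$$|S_{w''}(U)-S_{w''}(U_0)|\le C\frac\eta n\,\Xi(U_0)(1+n\|K\|^2),$$
and likewise for $\tilde U$.

The event $\|K\|\le1/2$ fails with probability $O(1/n)$. On this event, (30) gives $\Xi(U_0)\le C(1+\sqrt n\|K\|)\,\Xi(U)$, and hence
$$|S_w-\tilde S|\le\lambda\Theta\eta/n,\qquad \lambda=C(1+n\|\tilde K\|^2),\qquad \Theta=(1+n\|K\|^2)^2\big(1+\Xi(U)^2\big).$$
Here $\lambda\ge1$ is independent of $U$, and $\mathbb E\lambda\le C$.

Each squared norm in $\Theta$ is a trace of the type in Lemma 1(a), formed from $A_{\mathcal J}$, $B_{\mathcal J}$ and the coordinate projector onto $\mathcal I$. So $\Theta^2$ is a polynomial of degree at most 20 with $\|\Theta^2\|_2\le C$. By (5) and Lemma 2,
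$$\mathbb E[\Theta^21_{|S_w-x|\le\epsilon}]\le C(\epsilon/\eta+e^{-cn})\le C\epsilon/\eta\qquad\text{for }\epsilon\ge\eta/n.$$
Condition on $\lambda$ and split according to $2^j\le\Theta<2^{j+1}$. For every $x$,
$$\Pr\{|S_w-x|\le\lambda\Theta\eta/n\}\le\sum_{j\ge0}4^{-j}\,\frac{C2^{j+1}\mathbb E\lambda}{n}\le\frac Cn .$$
This proves (31).

*3) The remaining entries.* The two summands of $\tilde S$ are independent. By (29) and (31), it remains to compare $G_{w'}+S_{w''}$ with $G_w=G_{w'}+G_{w''}$, where each sum has independent terms.

Apply (16) to $w''$ with $\mathcal L=\{l:30<l\le n/8\}$. Since $\|a_{\mathcal I}\|^2\ge3/4$, the first bound in (11), applied to $w'$, supplies the factors with $l\le30$. By (17),
$$|\pi_{w'}(is)|\,\omega_{w''}(is)\le C\big((1+\eta s)^{-5}+e^{-cn}\big).$$
Now use (4) with $t_0=n/\eta$, recalling that the density of $G_w$ is at most $C/\eta$. By (10), (11), (18) and the monotonicity of $|\pi_{w'}|$,
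$$\begin{aligned}d_K(G_{w'}+S_{w''},G_w)&\le C\int_0^{n/\eta}\Big(1+\frac1{\eta s}\Big)|\pi_{w'}(is)R_{w''}(is)|\,ds+\frac Cn\\&\le\frac Cn\int_0^n(1+u)^2\big((1+u)^{-5}+e^{-cn}\big)du+\frac Cn\le\frac Cn.\end{aligned}$$
This completes the proof of Theorem 1. ∎
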